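\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thr}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[CLT for recurrent random homeomorphisms]{The Central Limit Theorem for recurrent random interval homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The central limit theorem is proved for random homeomorphisms of the interval whose action is recurrent, proximal and unbounded, and whose jumps are bounded. No smoothness is assumed, the invariant measure may be infinite, and the starting point is arbitrary. We also show that trajectories synchronise with summable distances and that the Poisson equation has bounded solutions. For smooth systems with a vanishing Lyapunov exponent at an endpoint, the fluctuations are of order $n^{1/4}$ and their limit law is identified.
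\end{abstract}

\maketitle

\section{Introduction}

Compositions of independent random homeomorphisms of an interval are among the basic models of random dynamics. They are well understood when both endpoints repel on average. There is then a unique invariant probability measure inside the interval (see \cite{AM, GH, Mal}). K.~Czudek and T.~Szarek proved the central limit theorem for every starting point in \cite{CS}, and the law of the iterated logarithm followed in \cite{CSW}. For $C^2$ diffeomorphisms a spectral gap is now available (see \cite[Section 8]{BM} and the work of K.~Czudek cited there). These limit theorems all depend on the positivity of the Lyapunov exponents at the endpoints.

Without this assumption the chain may still be recurrent, but with an infinite invariant measure. This happens for systems with a zero exponent, which display on--off intermittency \cite{GH}, for the critical affine recursion of M.~Babillot, P.~Bougerol and L.~Elie \cite{BBE}, and for the symmetric random walks on groups acting on the line studied by B.~Deroin, V.~Kleptsyn, A.~Navas and K.~Parwani \cite{DKNP}. S.~Brofferio, D.~Buraczewski and T.~Szarek \cite{BBS} found a common framework for such examples. They showed that three topological conditions, namely unboundedness, contraction (proximality) and recurrence, make the invariant Radon measure $\nu$ unique. To our knowledge no theorem on fluctuations has been proved in this framework. The theory of Harris chains does not apply, since a chain driven by finitely many maps never leaves a countable orbit. A Darling--Kac law was obtained for special piecewise linear maps by G.~Hata and K.~Yano \cite{HY}.

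The purpose of this paper is to prove the central limit theorem in the framework of \cite{BBS}. Let $\varphi$ and $\psi\ge0$ be Lipschitz functions with compact support in $(0,1)$ such that $\int\varphi\,\dd\nu=0$ and $\int\psi\,\dd\nu=1$. We show that, for every starting point,
$$
\frac{\varphi(X_0)+\cdots+\varphi(X_{n-1})}{\sqrt{\psi(X_0)+\cdots+\psi(X_{n-1})}}\Rightarrow\mathcal N(0,\sigma^2)
$$
(Theorem \ref{clt}). The only additional hypothesis is that the jumps are bounded, which is automatic for a finite family of maps. The maps need not be differentiable anywhere, and the denominator need not grow regularly. When time is measured by the occupation sum, the invariance principle and the law of the iterated logarithm hold with no additional hypothesis and no moment condition. For smooth systems with a zero exponent we find the deterministic normalisation $n^{1/4}$ and the limit law (Theorem \ref{critical}). The central limit theorem of \cite{CS} is recovered in Corollary \ref{finite}.

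The main new tool is Lemma \ref{green}. It says that the images of a fixed interval cover any given point only boundedly many times on average, as long as they have not become large. From it we deduce that the distances between two trajectories are summable (Theorem \ref{sync}) and that the Poisson equation has a bounded continuous solution (Theorem \ref{poisson}). A second new estimate, Lemma \ref{flat}, separates the Gaussian fluctuations from the random occupation time. Several classical ideas enter as well. The duality between a monotone chain and its inverse is due to D.~Siegmund \cite{Sieg}. Measuring random intervals by an invariant measure of the inverse system, so as to obtain a martingale, is a device used in \cite{DKNP, BBS}. The killed potentials of Section 3 come from J.~Neveu's theory of Harris chains \cite{Nev}, and the martingale approximation is that of M.~I.~Gordin and B.~A.~Lif\v sic \cite{GL}.

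Section 2 fixes the notation and the hypotheses. Section 3 deals with synchronisation, the invariant measure and the Poisson equation. Two estimates for occupation times are proved in Section 4, and the central limit theorem in Section 5. Section 6 treats vanishing Lyapunov exponents.

\section{Notation}

Let $H^+$ be the group of increasing homeomorphisms of $[0,1]$ with the uniform topology, and let $\mu$ be a Borel probability measure on $H^+$. A finitely supported $\mu$ is an iterated function system with probabilities. By $\Gamma$ we denote the semigroup generated by $\supp\mu$ and the identity.

The state space is $(0,1)$, and closed sets and Radon measures are understood relative to it. A set is \emph{bounded} if it lies in a compact subset of $(0,1)$. We write $C_c$ for the continuous functions with compact support in $(0,1)$, and $\cV$ for the functions in $C_c$ of bounded variation. Further, $\langle\nu,\varphi\rangle=\int\varphi\,\dd\nu$, and $\osc(\varphi,A)$ is the oscillation of $\varphi$ on $A$. The letter $C$ denotes constants which may change from line to line.

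Let $f_1,f_2,\ldots$ be independent with law $\mu$ and let $\cF_n=\sigma(f_1,\ldots,f_n)$. Put
$$
F_n=f_n\circ\cdots\circ f_1,\qquad G_{j,n}=f_n^{-1}\circ\cdots\circ f_{j+1}^{-1},\qquad G_n=G_{0,n},
$$
where an empty composition is the identity. Thus $G_n$ has the same law as $F_n^{-1}$. The Markov chain starting from $x$ is $X_n^x=F_n(x)$. Under $\P_x$ and $\E_x$ we omit the superscript. We set
$$
S_n\varphi=\sum_{k=0}^{n-1}\varphi(X_k),\quad U\varphi(x)=\int\varphi(f(x))\,\mu(\dd f),\quad P\nu(A)=\int\nu(f^{-1}A)\,\mu(\dd f).
$$
A nonzero Radon measure $\nu$ is \emph{invariant} if $P\nu=\nu$ and \emph{excessive} if $P\nu\le\nu$.

Until the end of Section 5 we assume the conditions of \cite{BBS}. In them $I_0\subset(0,1)$ is a fixed compact interval.
\begin{enumerate}
\item[(U)] For every $x\in(0,1)$ there are $f,g\in\supp\mu$ with $f(x)<x<g(x)$.
\item[(C)] Every compact subset of $(0,1)$ is mapped into $I_0$ by some $w\in\Gamma$.
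\item[(R)] For every $x\in(0,1)$, almost surely $X_n^x\in I_0$ for infinitely many $n$.
\end{enumerate}

\begin{df}
We say that $\mu$ has bounded jumps if $\{f(x):f\in\supp\mu\}$ is bounded for every $x\in(0,1)$.
\end{df}

If $w$ is a product of $k$ elements of $\supp\mu$, then $F_k$ falls into any neighbourhood of $w$ with positive probability. By (U), a nonempty closed set invariant under $\Gamma$, or under $\Gamma^{-1}$, can have neither a largest nor a smallest point, so it accumulates at $0$ and at $1$. In particular every orbit does. With (R) and the conditional Borel--Cantelli lemma this gives
\begin{equation}\label{oscil}
\liminf_{n\to\infty}X_n^x=0,\qquad\limsup_{n\to\infty}X_n^x=1\qquad\text{a.s.}
\end{equation}

\begin{rem}\label{remC}
Assume only (U). Then (C) holds, for a suitable $I_0$, if some $w\in\Gamma$ has a fixed point in $(0,1)$ and satisfies $w(x)>x$ near $0$, or $w(x)<x$ near $1$. In the first case let $p$ be the smallest positive fixed point. Any compact set can be moved into $(0,p)$ by (U), and then into $[p/2,p]$ by a power of $w$. The second case is symmetric.
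\end{rem}

We shall use three standard facts on a martingale $(M_n)$ with bounded increments and predictable quadratic variation $V_n$ (see \cite{Fre, Hel}). Here $W$ is a standard Brownian motion.
\begin{enumerate}
\item[(M1)] Almost surely $M_n=o(V_n)+O(1)$.
\item[(M2)] Almost surely on $\{V_n\to\infty\}$, $\limsup M_n/\sqrt{2V_n\log\log V_n}=1$.
\item[(M3)] Let $r_N(t)$ be finite stopping times, nondecreasing and right continuous in $t$. If $V_{r_N(t)}/N\to\sigma^2t$ in probability for each $t\ge 0$, then $M_{r_N(\cdot)}/\sqrt N\Rightarrow\sigma W$ in the Skorokhod space.
\end{enumerate}

\section{Invariant measures}

The existence and uniqueness of the invariant measure were established in \cite{BBS}. They come out of our argument too, but its main products are Theorem \ref{sync} and the second part of Theorem \ref{poisson}. The first lemma is a classical construction.

\begin{lem}\label{exist}
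There is an excessive measure. The support of any excessive measure meets $I_0$ and accumulates at $0$ and $1$.
\end{lem}

\begin{proof}
For existence we use only that some bounded open interval $J$ is reached from every point with positive probability. By (C), any $J\supset I_0$ will do. Fix $x_0\in J$ and put $\nu_r=\sum_nr^nP^n\delta_{x_0}$ for $r\in[\frac12,1)$. Every point has a neighbourhood $A$ such that $U^k\one_J\ge c\one_A$ for some $k$ and $c>0$. Then $cr^k\nu_r(A)\le\nu_r(J)$. Hence the measures $\nu_r/\nu_r(J)$ have a nonzero vague limit point $\nu$ as $r\to1$. The inequality $rP\nu_r\le\nu_r$ gives $P\nu\le\nu$, since $U\varphi$ is continuous and nonnegative for nonnegative $\varphi\in C_c$.

If $\nu$ is excessive, $A$ is open and $\nu(A)=0$, then $\nu(f^{-1}A)=0$ for $\mu$-a.e. $f$. By lower semicontinuity this holds for all $f\in\supp\mu$. So $\supp\nu$ is $\Gamma$-invariant, and the remaining claims follow from (U) and (C).
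\end{proof}

\begin{lem}\label{green}
Let $J\supset I_0$ be a bounded open interval. Let $B^-$ and $B^+$ be compact intervals, possibly single points, lying to the left and to the right of $J$. Put
\begin{equation}\label{defT}
T=\min\{n\ge0:F_n(J)\supset B^-\ \text{or}\ F_n(J)\supset B^+\},
\end{equation}
with $\min\emptyset=\infty$. Then
$$
\sup_{z\in(0,1)}\sum_{n=0}^\infty\P\big(z\in F_n(J),\ n<T\big)<\infty.
$$
\end{lem}

\begin{proof}
Let $B$ be the convex hull of $B^-\cup B^+$. We first show that there are $\ell\ge1$ and $p>0$ with
\begin{equation}\label{block}
\P\big(G_n(B)\not\supset J\ \text{for all}\ n\ge\ell\big)\ge p.
\end{equation}
Let $\nu$ be excessive. Then $\nu(G_n(B))$ is a nonnegative supermartingale. By Lemma \ref{exist} there is a compact $K$ with $\nu(K)>\nu(B)$, and by (C) there is $k$ with $\P(G_k(J)\supset K)>0$. Let $\mathcal A$ be the event that $G_n(B)\supset J$ infinitely often. By the conditional Borel--Cantelli lemma, almost surely on $\mathcal A$ we have $G_n(B)\supset K$ infinitely often, so the limit of the supermartingale is at least $\nu(K)$. Fatou's lemma gives $\P(\mathcal A)\le\nu(B)/\nu(K)<1$, and (\ref{block}) follows.

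Fix $z$ and put $Z_n=G_n(z)$. Call $n$ \emph{marked} if $Z_n\in J$ and, for every $0\le j\le n$, neither $G_{j,n}(B^-)$ nor $G_{j,n}(B^+)$ is contained in $J$. Reversing the order of $f_1,\ldots,f_n$ turns $G_{j,n}$ into $F_{n-j}^{-1}$. Therefore
$$
\P(n\text{ is marked})=\P\big(z\in F_n(J),\ n<T\big),
$$
and we have to bound the expected number of marked times.

Suppose that $n$ is marked and $Z_j\in J$ for some $j\le n$. The point $Z_n=G_{j,n}(Z_j)\in J$ lies between $G_{j,n}(B^-)$ and $G_{j,n}(B^+)$, and neither of these intervals is contained in $J$. Hence $G_{j,n}(B)\supset J$.

Now define stopping times by $j_1=\min\{n:Z_n\in J\}$ and
$$
j_{i+1}=\min\{n\ge j_i+\ell:\ Z_n\in J\ \text{and}\ G_{j_i,n}(B)\supset J\}.
$$
Let $n$ be marked and let $i$ be the largest index with $j_i\le n$. Then $n<j_i+\ell$, for otherwise the preceding paragraph would give $j_{i+1}\le n$. By (\ref{block}), $\P(j_i<\infty)\le(1-p)^{i-1}$. So the expected number of marked times is at most $\ell/p$.
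\end{proof}

\begin{lem}\label{dual}
There is a Radon measure $m$, with infinite mass near each endpoint, such that $\int m(fA)\,\mu(\dd f)\le m(A)$ for all Borel sets $A\subset(0,1)$.
\end{lem}

\begin{proof}
The inequality says that $m$ is excessive for the inverse system. Suppose that $\bigcup_{w\in\Gamma}w(J)=(0,1)$ for some bounded open interval $J\supset I_0$. Then the inverse chain reaches $J$ from every point with positive probability, and the construction in Lemma \ref{exist} applies to it.

Otherwise, for every such $J$, the complement of $\bigcup_{w\in\Gamma}w(J)$ is nonempty, closed and $\Gamma^{-1}$-invariant. It contains points on both sides of $J$. Taking them as $B^\pm$ in Lemma \ref{green}, we have $T=\infty$ a.s. Thus $m(A)=\sum_n\P(\frac12\in F_n(A))$ is finite on bounded sets. It is nonzero and satisfies the required inequality.

If $m((x,1))<\infty$ for some $x$, then $m((X_n^x,1))$ is a nonnegative supermartingale and converges a.s. By (\ref{oscil}) its lower limit is $0$ and its upper limit is $m((0,1))>0$, a contradiction. The other endpoint is treated in the same way.
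\end{proof}

\begin{lem}\label{stop}
For every bounded open interval $J\supset I_0$ and every $\eta>0$ there is a stopping time $T$ such that
\begin{enumerate}[(a)]
\item $\P(T<\infty)\le\eta$;
\item $\E\sum_{n<T}\osc(\varphi,F_n(J))<\infty$ for every $\varphi\in C([0,1])$ of bounded variation;
\item $\E[N;T<\infty]<\infty$, where $N=\#\{n<T:F_n(J)\cap J\ne\emptyset\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\delta=(1+m(J))/\eta$, choose $B^\pm$ with $m(B^\pm)\ge\delta$, and define $T$ by (\ref{defT}). The sequence $D_n=m(F_n(J))$ is a nonnegative supermartingale, and $D_T\ge\delta$ if $T<\infty$. Hence
$$
\P(T<\infty\mid\cF_n)\le D_n/\delta\qquad\text{on }\{n<T\}.
$$
For $n=0$ this gives (a). Assertion (b) follows by integrating the bound of Lemma \ref{green} against the variation measure of $\varphi$.

If $n<T$ and $F_n(J)$ meets $J$, then $F_n(J)$ is contained in the convex hull $B$ of $B^-\cup B^+$. Therefore
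$$
\E[N;T<\infty]\le\frac1\delta\sum_n\E\big[m(F_n(J)\cap B);\,n<T\big]\le\frac{Cm(B)}\delta,
$$
again by Lemma \ref{green}.
\end{proof}

\begin{thr}\label{sync}
For every compact $K\subset(0,1)$ and every $\varphi\in C([0,1])$ of bounded variation, $\sum_n\osc(\varphi,F_n(K))<\infty$ a.s. In particular,
$$
\sum_{n=0}^\infty|X_n^x-X_n^y|<\infty\quad\text{a.s.}\qquad\text{for all }x,y\in(0,1).
$$
\end{thr}

\begin{proof}
Apply Lemma \ref{stop} with $J\supset K\cup I_0$. The series converges a.s. on $\{T=\infty\}$, and $\eta$ is arbitrary.
\end{proof}

By a \emph{cutoff function} for a compact interval $K$ we mean $\psi\in\cV$ with $\one_{K\cup I_0}\le\psi\le1$. By (R), $S_n\psi\to\infty$ a.s. for such $\psi$.

\begin{thr}\label{poisson}
The excessive measure $\nu$ is unique up to a constant factor, and it is invariant. For every $\varphi\in\cV$ with $\langle\nu,\varphi\rangle=0$ there is a bounded continuous function $h$ on $(0,1)$ such that
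$$
h-Uh=\varphi.
$$
This function is unique up to an additive constant.
\end{thr}

\begin{proof}
Take any $\varphi\in\cV$ with $|\varphi|\le1$ and a cutoff function $\psi$ for an interval containing its support. For $0<\eps\le\frac12$ put
$$
\Pi_n^x=\prod_{k<n}\big(1-\eps\psi(X_k^x)\big),\qquad h_\eps(x)=\E\sum_{n=0}^\infty\Pi_n^x\,\varphi(X_n^x).
$$
Telescoping and (R) give $\sum_n\Pi_n^x\psi(X_n^x)=1/\eps$. Hence $|h_\eps|\le1/\eps$, and
\begin{equation}\label{eqh}
h_\eps=\varphi+(1-\eps\psi)Uh_\eps.
\end{equation}

{\bf Compactness.} Let $J\supset\supp\psi$ be a bounded open interval and let $T$ be given by Lemma \ref{stop} for some $\eta$. For $x,y\in J$ put
$$
\Delta=\Delta(x,y)=\sum_{n<T}\big(|\varphi(X_n^x)-\varphi(X_n^y)|+|\psi(X_n^x)-\psi(X_n^y)|\big).
$$
For $n\le T$ we have $|\Pi_n^x-\Pi_n^y|\le2\eps\Delta\max(\Pi_n^x,\Pi_n^y)$. Considering separately which of the two products is larger, we get
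$$
|\Pi_n^x\varphi(X_n^x)-\Pi_n^y\varphi(X_n^y)|\le|\varphi(X_n^x)-\varphi(X_n^y)|+2\eps\Delta\big(\Pi_n^x\psi(X_n^x)+\Pi_n^y\psi(X_n^y)\big).
$$
The sum of the right hand side over $n<T$ is at most $5\Delta$. If $T<\infty$, then
$$
|\Pi_T^xh_\eps(X_T^x)-\Pi_T^yh_\eps(X_T^y)|\le2\Delta+\osc(h_\eps,(0,1)).
$$
The strong Markov property at $T$ thus gives an inequality of Doeblin--Fortet type,
\begin{equation}\label{DF}
|h_\eps(x)-h_\eps(y)|\le7\,\E\Delta(x,y)+\eta\osc(h_\eps,(0,1))\qquad\text{for }x,y\in J.
\end{equation}
Both $\varphi$ and $\psi$ vanish outside $J$, and the chain enters $J$ a.s. So every value of $h_\eps$ is an average of its values on $J$, and $\osc(h_\eps,(0,1))=\osc(h_\eps,J)$. Taking $\eta=\frac12$ and using Lemma \ref{stop}(b), we see that this oscillation is bounded uniformly in $\eps$.

By Lemma \ref{stop}(b) and dominated convergence, $\E\Delta(x,y)\to0$ as $y\to x$. Since $J$ and $\eta$ are arbitrary, (\ref{DF}) shows that the family $(h_\eps)$ is equicontinuous at every point. Along some sequence $\eps\to0$, the functions $h_\eps-h_\eps(\frac12)$ converge locally uniformly to a bounded continuous $h$, and $\eps h_\eps$ converges uniformly to a constant $c$. By (\ref{eqh}),
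\begin{equation}\label{eqc}
h-Uh=\varphi-c\psi.
\end{equation}

{\bf The constant.} Let $\nu$ be any excessive measure. For nonnegative $\phi\in C_c$ put $g_k=\sum_{n<k}((1-\eps\psi)U)^n\phi$. These functions are $\nu$-integrable, and
$$
\eps\psi Ug_k=\phi+Ug_k-g_{k+1}\le\phi+Ug_k-g_k.
$$
Hence $\langle\nu,\eps\psi Ug_k\rangle\le\langle\nu,\phi\rangle$. For $\phi=\psi\pm\varphi$ the functions $g_k$ increase to $\eps^{-1}\pm h_\eps$. The two resulting inequalities give $\langle\nu,\eps\psi Uh_\eps\rangle=\langle\nu,\varphi\rangle$. As $\langle\nu,\psi\rangle>0$ by Lemma \ref{exist}, we obtain
$$
c=\langle\nu,\varphi\rangle/\langle\nu,\psi\rangle.
$$
The left hand side does not depend on $\nu$, so all excessive measures are proportional. If $\langle\nu,\varphi\rangle=0$, then (\ref{eqc}) is the required equation.

{\bf Invariance and uniqueness.} The nonnegative measure $\rho=\nu-P\nu$ satisfies $\sum_n\langle\rho,U^n\psi\rangle\le\langle\nu,\psi\rangle$, while $\sum_nU^n\psi=\infty$ everywhere. So $\rho=0$.

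Finally let $g$ be bounded and continuous with $Ug=g$. The martingales $g(X_n^x)$ and $g(X_n^y)$ converge a.s. Looking at the times when $X_n^x\in I_0$ and using Theorem \ref{sync}, we see that their limits coincide. Hence $g(x)=g(y)$.
\end{proof}

From now on $\nu$ is the invariant measure. For $\varphi$ and $h$ as in Theorem \ref{poisson} we put
$$
\Phi=2h\varphi-\varphi^2\in C_c,\qquad\sigma^2(\varphi)=\langle\nu,\Phi\rangle,
$$
and we consider the martingale
\begin{equation}\label{mart}
M_n=\sum_{k<n}\big(h(X_{k+1})-Uh(X_k)\big)=S_n\varphi+h(X_n)-h(X_0).
\end{equation}
It has bounded increments. Its predictable quadratic variation is $V_n=S_n\gamma$, where
$$
\gamma=U(h^2)-(Uh)^2=U(h^2)-h^2+\Phi.
$$
Let $M_n'$ be the martingale built in the same way from $h^2$. Its predictable quadratic variation is at most $4\|h\|_\infty^2V_n$, and $V_n=S_n\Phi-M_n'+O(1)$. By (M1), for every starting point,
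\begin{equation}\label{bracket}
(1+o(1))V_n=S_n\Phi+O(1)\quad\text{a.s.},\qquad\E_xV_n=\E_xS_n\Phi+O(1).
\end{equation}

\begin{thr}\label{ratio}
If $\varphi,\psi\in C_c$ and $\langle\nu,\psi\rangle\ne0$, then for every $x\in(0,1)$
$$
\frac{S_n\varphi}{S_n\psi}\to\frac{\langle\nu,\varphi\rangle}{\langle\nu,\psi\rangle}\qquad\P_x\text{-a.s.}
$$
\end{thr}

\begin{proof}
It is enough to treat a cutoff function $\psi$ for an interval containing $\supp\varphi$. By uniform approximation we may assume that $\varphi\in\cV$. After subtracting a multiple of $\psi$ we have $\langle\nu,\varphi\rangle=0$ and $|\varphi|\le C\psi$. Then $|\Phi|\le C\psi$, so $V_n=O(S_n\psi)$ by (\ref{bracket}). Now (\ref{mart}) and (M1) give $S_n\varphi=o(S_n\psi)$.
\end{proof}

\section{Auxiliary results}

In this section $\mu$ has bounded jumps. Fix a compact interval $K$ whose interior contains $I_0$ and the closure of $\{f(x_0):f\in\supp\mu\}$ for some $x_0\in I_0$. By monotonicity, no $f\in\supp\mu$ takes a point from one side of $K$ to the other. Fix a cutoff function $\psi$ for $K$ and a bounded open interval $J\supset\supp\psi$. Put
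$$
L_n=S_n\psi,\qquad a_n=\sup_{x\in(0,1)}\E_xL_n.
$$
The sequence $(a_n)$ is nondecreasing and tends to infinity.

\begin{lem}\label{small}
There is $C$ such that $\P_x(L_n\le R)\le CR/a_n$ for all $x\in J$, $n\ge1$ and $R\ge1$.
\end{lem}

\begin{proof}
Choose $y^-<y^+$ such that $[y^-,y^+]$ contains $J$ and all the sets $f(J)$, $f\in\supp\mu$. Let $\tau=\min\{k\ge0:X_k\in K\}$, and let $\tau_1<\tau_2<\cdots$ be the successive positive times at which the chain is in $K$. Since $K$ cannot be jumped over, $\tau$ increases as the starting point moves away from $K$ on either side. Put
$$
q=1-e^{-1/n}\min_\pm\E_{y^\pm}e^{-\tau/n}\in(0,1).
$$
For $x\in J$ we have $\E_xe^{-\tau_1/n}\ge1-q$, whence $\E_xe^{-\tau_j/n}\ge1-jq$. If $L_n\le R$, then $\tau_j\ge n$ for $j=\lfloor R\rfloor+1$. Therefore
$$
\P_x(L_n\le R)\le\frac{jq}{1-e^{-1}}\le4Rq.
$$

It remains to prove that $a_n\le C/q$. Suppose that the minimum is attained at $y^+$; the other case is symmetric. By (U) and monotonicity there are $k\ge1$ and $p>0$, independent of $n$, with $\P_y(X_k\ge y^+)\ge p$ for all $y\in K$. On this event $\tau_k$ is not smaller than the first time of a visit to $K$ after time $k$. Hence $\E_ye^{-\tau_k/n}\le1-pq$ for $y\in K$. It follows that $\sum_j\E_xe^{-\tau_j/n}\le k/(pq)$ for every $x$, and so
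$$
\E_xS_n\one_K\le1+e\sum_{j\ge1}\E_xe^{-\tau_j/n}\le C/q.
$$
By (C), $\psi\le CU^{k'}\one_K$ for some $k'$. Thus $\E_xL_n\le C(k'+\E_xS_n\one_K)\le C/q$.
\end{proof}

\begin{lem}\label{flat}
For $c>0$ let $v_k(x)=\E_xe^{-cL_k}$ and $\Omega(c)=\sup_{k\ge0}\osc(v_k,J)$. Then $\Omega(c)=o(\sqrt c)$ as $c\to0$.
\end{lem}

\begin{proof}
The Markov property gives
\begin{equation}\label{shift}
0\le v_j-v_k\le\min(1,ca_{k-j})\qquad\text{for }j\le k.
\end{equation}
Let $T$ and $N$ be given by Lemma \ref{stop} with $\eta=\frac12$. For $x\in J$ write $L_k^x$ for the occupation sum of $(X_n^x)$, and let $T_x$ be the first $n\ge T$ with $X_n^x\in J$. On $\{T<\infty\}$ the time $T_x$ is finite and $L^x_{T_x}=L^x_T\le N$. On this event
$$
\E\big[e^{-cL_k^x}\mid\cF_{T_x}\big]=e^{-cL^x_{T_x\wedge k}}\,v_{(k-T_x)^+}(X^x_{T_x}).
$$
By (\ref{shift}), this differs from $v_k(X^x_{T_x})$ by at most $cN+\min(1,ca_{T_x})$. On $\{T=\infty\}$ we have, for $x,y\in J$,
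$$
|e^{-cL_k^x}-e^{-cL_k^y}|\le c\sum_{n<T}\osc(\psi,F_n(J)).
$$
Since $X^x_{T_x}$ and $X^y_{T_y}$ lie in $J$, Lemma \ref{stop} yields
\begin{equation}\label{omega}
\Omega(c)\le Cc+2\sup_{x\in J}\E\big[\min(1,ca_{T_x});\,T<\infty\big]+\tfrac12\Omega(c).
\end{equation}

For $s>0$ let $n$ be the least integer with $a_n>s$. If $T<\infty$ and $a_{T_x}>s$, then $T_x\ge n$, and so $L_n^x\le N$. By Lemma \ref{small}, for every $R\ge1$,
$$
\P(T<\infty,\ a_{T_x}>s)\le\P(T<\infty,\ N>R)+CR/s.
$$
The first term on the right is $o(1/R)$ by Lemma \ref{stop}(c). Taking $R=\eps\sqrt s$ with arbitrarily small $\eps$, we find that the left hand side is $o(s^{-1/2})$ as $s\to\infty$, uniformly in $x\in J$. Hence the expectation in (\ref{omega}), which equals
$$
c\int_0^{1/c}\P(T<\infty,\ a_{T_x}>s)\,\dd s,
$$
is $o(\sqrt c)$ uniformly in $x\in J$. This proves the lemma.
\end{proof}

\section{The proof of the Central Limit Theorem}

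Limit laws for centred sums of a null recurrent chain go back to R.~L.~Dobrushin \cite{Dob}, who treated the simple random walk. For Harris chains they were obtained by X.~Chen \cite{Chen} from a regeneration scheme, under a regular variation hypothesis. Here neither regeneration nor regular variation is available. The martingale (\ref{mart}) gives the invariance principle in the clock $S_n\psi$. To return to deterministic times one has to show that this clock is asymptotically independent of the martingale, and this is where Lemma \ref{flat} is used. Below $\xi$ and $\xi'$ are independent standard normal variables.

\begin{thr}[Central Limit Theorem]\label{clt}
Assume (U), (C) and (R). Let $\varphi\in\cV$ and $\psi\in C_c$ satisfy $\langle\nu,\varphi\rangle=0$, $\psi\ge0$ and $\langle\nu,\psi\rangle=1$. Then $\sigma^2=\sigma^2(\varphi)$ is nonnegative, and the following hold under $\P_x$ for every $x\in(0,1)$.
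\begin{enumerate}[(i)]
\item With $r(t)=\min\{n:S_n\psi>t\}$, the processes $(S_{r(Nt)}\varphi/\sqrt N)_{t\ge0}$ converge in distribution to $\sigma W$ as $N\to\infty$. Moreover,
$$
\limsup_{n\to\infty}\frac{S_n\varphi}{\sqrt{2S_n\psi\,\log\log S_n\psi}}=\sigma\qquad\text{a.s.}
$$
\item If $\mu$ has bounded jumps, then
$$
\frac{S_n\varphi}{\sqrt{S_n\psi}}\Rightarrow\sigma\xi\qquad\text{as }n\to\infty.
$$
More precisely, there are numbers $b_n\to\infty$ such that the laws of $S_n\psi/b_n$ are asymptotically tight in $(0,\infty)$. If $S_n\psi/b_n\Rightarrow Y$ along a subsequence, then along it
$$
\Big(\frac{S_n\psi}{b_n},\frac{S_n\varphi}{\sqrt{b_n}}\Big)\Rightarrow\big(Y,\sigma\sqrt Y\xi\big),\qquad\text{with $\xi$ independent of $Y$.}
$$
\end{enumerate}
\end{thr}

\begin{proof}
By (\ref{bracket}) and Theorem \ref{ratio}, $V_n/S_n\psi\to\sigma^2$ a.s. In particular $\sigma^2\ge0$. Since $S_n\varphi-M_n$ is bounded, (i) follows from (M1)--(M3).

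In (ii), Theorem \ref{ratio} allows us to replace $\psi$ by any other function satisfying the hypotheses. Multiplying $\nu$ by a constant and dividing $\psi$ by it does not affect the assertion either. We may therefore work in the setting of Section 4, with $\supp\varphi\subset K$, $x\in J$ and $\langle\nu,\psi\rangle=1$. We claim that for all $\theta\in\R$ and $\lambda>0$
\begin{equation}\label{claim}
\lim_{a\to\infty}\sup_n\Big|\E_x\exp\Big(\frac{i\theta S_n\varphi}{\sqrt a}-\frac{\lambda L_n}a\Big)-\E_x\exp\Big(-\Big(\lambda+\frac{\theta^2\sigma^2}2\Big)\frac{L_n}a\Big)\Big|=0.
\end{equation}

This implies (ii) with $b_n=a_n$. Indeed, $L_n/a_n$ is asymptotically tight in $(0,\infty)$ by Markov's inequality and Lemma \ref{small}. Also $\E_xM_n^2=O(a_n)$ by (\ref{bracket}), so $S_n\varphi/\sqrt{a_n}$ is tight. By (\ref{claim}) with $a=a_n$, every joint limit point has the Fourier--Laplace transform of $(Y,\sigma\sqrt Y\xi)$, where $Y>0$ a.s.

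To prove the claim put $c=(\lambda+\theta^2\sigma^2/2)/a$ and let $v_k$ be as in Lemma \ref{flat}. Set
$$
Z_k=\exp\Big(\frac{i\theta S_k\varphi}{\sqrt a}-\frac{\lambda L_k}a\Big),\qquad\zeta=\frac{i\theta\varphi}{\sqrt a}+\frac{\theta^2\sigma^2\psi}{2a}.
$$
The variable $Z_{k+1}$ is $\cF_k$-measurable. For large $a$, telescoping gives the pathwise bound
\begin{equation}\label{mass}
\sum_{k\ge0}|Z_k|\,\psi(X_k)\le Ca.
\end{equation}
Since $v_{j+1}=e^{-c\psi}Uv_j$, we have
$$
\E_x[Z_{k+1}v_{n-k-1}(X_{k+1})\mid\cF_k]=Z_ke^{\zeta(X_k)}v_{n-k}(X_k).
$$
Thus the difference in (\ref{claim}) equals
$$
\E_xZ_n-v_n(x)=\sum_{k<n}\E_x\big[Z_k(e^{\zeta(X_k)}-1)v_{n-k}(X_k)\big].
$$
We have $|e^\zeta-1|\le C\psi/\sqrt a$, and $\psi$ vanishes outside $J$. By (\ref{mass}), replacing $v_{n-k}(X_k)$ by $v_{n-k}(x)$ changes the sum by at most $C\sqrt a\,\Omega(c)$. This tends to zero by Lemma \ref{flat}. The numbers $v_{n-k}(x)$ lie in $[0,1]$ and are monotone in $k$. Put
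$$
A_j(\phi)=\sum_{k<j}\E_x[Z_k\phi(X_k)].
$$
By Abel summation it now suffices to show that $\sup_j|A_j(e^\zeta-1)|\to0$. All the error terms below are uniform in $j$.

Let $\phi\in\cV$ satisfy $|\phi|\le C\psi$ and $\langle\nu,\phi\rangle=0$, and let $g$ be a bounded continuous solution of $g-Ug=\phi$. Summation by parts gives
$$
A_j(\phi)=g(x)-\E_x[Z_jg(X_j)]+\sum_{k<j}\E_x\big[(Z_{k+1}-Z_k)Ug(X_k)\big].
$$
Here $Z_{k+1}-Z_k=Z_k\big(i\theta\varphi(X_k)/\sqrt a+O(\psi(X_k)/a)\big)$. By (\ref{mass}),
\begin{equation}\label{parts}
A_j(\phi)=\frac{i\theta}{\sqrt a}A_j(\varphi\,Ug)+O(1)=O(\sqrt a).
\end{equation}
We apply the first equality with $\phi=\varphi$ and $g=h$ to the expansion
$$
e^\zeta-1=\frac{i\theta}{\sqrt a}\varphi+\frac{\theta^2}{2a}(\sigma^2\psi-\varphi^2)+O(a^{-3/2}\psi).
$$
As $\varphi^2+2\varphi\,Uh=\Phi$, we obtain
$$
A_j(e^\zeta-1)=\frac{\theta^2}{2a}A_j(\sigma^2\psi-\Phi)+O(a^{-1/2}).
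$$
Given $\eps>0$, choose $\Phi_1\in\cV$ with $|\Phi-\Phi_1|\le\eps\psi$. This is possible because $\Phi$ is continuous and supported in $K$. The function $\phi=\langle\nu,\Phi_1\rangle\psi-\Phi_1$ has zero integral, and $|\sigma^2\psi-\Phi-\phi|\le2\eps\psi$. By (\ref{mass}) and (\ref{parts}),
$$
|A_j(\sigma^2\psi-\Phi)|\le C\eps a+O(\sqrt a),
$$
with $C$ independent of $\eps$. Since $\eps$ is arbitrary, (\ref{claim}) follows.
\end{proof}

\begin{rem}
We have $\sigma(\varphi)=0$ if and only if $\varphi(x)=h(x)-h(f(x))$ for all $x\in\supp\nu$ and $f\in\supp\mu$. Indeed, this identity means that $\gamma=0$ on $\supp\nu$. If it holds, then $V_n=0$ for a chain starting in $\supp\nu$. If it fails, then $\langle\nu,\gamma\psi\rangle>0$ for some cutoff function $\psi$. Since $V_n\ge S_n(\gamma\psi)$, Theorem \ref{ratio} gives $\sigma>0$.
\end{rem}

When $\nu$ is finite, the restriction on the support of $\varphi$ may be traded for a condition on entrance times.

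\begin{cor}\label{finite}
Assume (U), (C) and (R), and let $\nu$ be a probability measure. Suppose that $\int\E_x\tau\,\nu(\dd x)<\infty$, where $\tau$ is the entrance time into some bounded open interval $J$. Let $\varphi\in C([0,1])$ have bounded variation and $\langle\nu,\varphi\rangle=0$. Then there is $\sigma\ge0$ such that $S_n\varphi/\sqrt n\Rightarrow\sigma\xi$ under $\P_x$ for every $x\in(0,1)$.
\end{cor}

\begin{proof}
For every $z$ the sequence $\nu((G_n(z),1))$ is a nonnegative supermartingale. By the maximal inequality, the inverse chain starting close enough to $1$ never enters $J$ with probability at least $\frac12$. By (U) it gets that close from $J$ in a fixed number of steps with probability bounded below. Hence
$$
\sup_z\sum_n\P(z\in F_n(J))=\sup_z\sum_n\P(G_n(z)\in J)<\infty.
$$
This remains true when $J$ is enlarged. So $\sum_n|U^n\varphi(x)-U^n\varphi(y)|$ is bounded for $x,y$ in any compact set.

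Put $g_n=\sum_{k<n}U^k\varphi$ and fix $x_0\in J$. Stopping at $\tau$ we get
$$
|g_n(x)-g_n(x_0)|\le C+2\|\varphi\|_\infty\E_x\tau.
$$
By dominated convergence, $g_n(x)=\int(g_n(x)-g_n(y))\,\nu(\dd y)$ converges in $L^1(\nu)$. The stationary chain is ergodic, because $\nu$ is unique. J.~Dedecker and E.~Rio \cite{DR} proved that a centred, square integrable, stationary ergodic sequence $(Y_k)$ satisfies the central limit theorem if $Y_0\,\E(Y_0+\cdots+Y_n\mid Y_k,\,k\le0)$ converges in $L^1$. This applies to $Y_k=\varphi(X_k)$. By Theorem \ref{sync}, the sums for two starting points differ by an a.s. bounded sequence, so the result holds for every $x$.
\end{proof}

The admissible systems of \cite{CS} satisfy these hypotheses. Positivity of both exponents gives $w\in\Gamma$ with $w'(0)>1$ and $w'(1)>1$, so (C) holds by Remark \ref{remC}. The function $|\log(x/(1-x))|$ has drift bounded above by a negative constant near both endpoints. This gives (R) and $\E_x\tau\le C(1+|\log(x/(1-x))|)$ for large $J$. The last function is integrable by the tail bounds in \cite[Section 3]{CS}.

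\section{Vanishing Lyapunov exponents}

We no longer assume (C) and (R).

\begin{df}
A finitely supported $\mu$ satisfying (U) is called critical if:
\begin{enumerate}
\item for some $\alpha\in(0,1]$, every $f\in\supp\mu$ has $f'(0)>0$, $f'(1)>0$ and
$$
f(x)=f'(0)x+O(x^{1+\alpha}),\quad 1-f(1-x)=f'(1)x+O(x^{1+\alpha})\quad\text{as }x\to0;
$$
\item for $e=0,1$ we have $s_e^2:=\int(\log f'(e))^2\mu(\dd f)>0$;
\item the exponents $\Lambda_e=\int\log f'(e)\,\mu(\dd f)$ satisfy $\min(\Lambda_0,\Lambda_1)=0$.
\end{enumerate}
An endpoint $e$ is called neutral if $\Lambda_e=0$.
\end{df}

We use the coordinate $t=\log(x/(1-x))\in\R$. In it the jumps are uniformly bounded, and near the endpoint $e$
\begin{equation}\label{asym}
|f(t)|-|t|=-\log f'(e)+O(e^{-\alpha|t|}).
\end{equation}
Near a neutral endpoint it follows that, for $0<\beta<\alpha$,
\begin{equation}\label{drift}
(U-I)|t|=O(e^{-\alpha|t|}),\qquad(U-I)e^{-\beta|t|}=(\kappa_\beta+o(1))e^{-\beta|t|}.
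\end{equation}
Here $\kappa_\beta=\int f'(e)^\beta\mu(\dd f)-1$ is positive by Jensen's inequality. Near an endpoint which is not neutral, $(U-I)|t|$ is bounded above by a negative constant.

The next lemma shows that a critical system fails our hypotheses only in degenerate situations. Its last step follows the proof of H\"older's theorem on free actions.

\begin{lem}\label{check}
A critical system satisfies (R). It satisfies (C) unless $\Lambda_0=\Lambda_1=0$ and there is $\kappa>0$ with $f'(1)=f'(0)^{-\kappa}$ for all $f\in\supp\mu$. If the numbers $\log f'(0)$ generate a dense subgroup of $\R$, then (C) can fail only when there is a continuous nondecreasing $\Theta:(0,1)\to\R$ with $\Theta\circ f=\Theta+\log f'(0)$ for all $f\in\supp\mu$.
\end{lem}

\begin{proof}
Take $|t|-e^{-\beta|t|}$ near a neutral endpoint and $|t|$ near an endpoint which is not neutral. This function is superharmonic outside a compact interval and tends to infinity. By supermartingale convergence, a trajectory which never enters that interval is a.s. bounded. By (U), bounded trajectories have probability zero. This proves (R).

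Suppose that (C) fails. By Remark \ref{remC}, a map $w\in\Gamma$ with $w'(0)>1$ satisfies $w(x)>x$ on $(0,1)$, and a map with $w'(1)>1$ satisfies $w(x)<x$ on $(0,1)$. So no $w$ has both derivatives greater than $1$. The cone spanned by the vectors $(\log f'(0),\log f'(1))$ therefore misses the open positive quadrant. By separation there are $c_0,c_1\ge0$, not both zero, with
$$
c_0\log f'(0)+c_1\log f'(1)\le0\qquad\text{for }f\in\supp\mu.
$$
As $\Lambda_0,\Lambda_1\ge0$, equality holds for every $f$. As $s_0,s_1>0$, both coefficients are positive. This gives the second assertion.

Put $\ell(w)=\log w'(0)$. We now know that $w(x)-x$ has the sign of $\ell(w)$ whenever $\ell(w)\ne0$. If the numbers $\ell(f)$ generate a dense subgroup, then $\ell(\Gamma)$ is dense, because they take both signs. Given $u,v\in\Gamma$ with $\ell(u)<\ell(v)$, choose $w\in\Gamma$ with $\ell(wu)<0<\ell(wv)$. Then $wu(\frac12)<\frac12<wv(\frac12)$, so $u(\frac12)<v(\frac12)$. Hence
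$$
\Theta(y)=\sup\{\ell(w):w(\tfrac12)\le y\}=\inf\{\ell(w):w(\tfrac12)>y\}
$$
defines a nondecreasing function with dense range, which is thus continuous. The two formulas give $\Theta\circ f\ge\Theta+\ell(f)$ and $\Theta\circ f\le\Theta+\ell(f)$, respectively.
\end{proof}

\begin{thr}\label{critical}
Let $\mu$ be a critical system satisfying (C). Then $\nu$ is infinite, and it can be normalised so that the following holds. For every $x\in(0,1)$, $\psi\in C_c$ and $\varphi\in\cV$ with $\langle\nu,\varphi\rangle=0$,
$$
\Big(\frac{S_n\psi}{n^{1/2}},\frac{S_n\varphi}{n^{1/4}}\Big)\Rightarrow\Big(\langle\nu,\psi\rangle|\xi|,\ \sigma(\varphi)\sqrt{|\xi|}\,\xi'\Big)\qquad\text{under }\P_x.
$$
\end{thr}

\begin{proof}
For $0<\beta<\alpha$ let $u(s)=s+e^{-\beta s}$ and fix a large $r$. Put $\chi_\beta(t)=(u(|t|)-u(r))/s_e$ if $|t|\ge r$ and $t$ is on the side of a neutral endpoint $e$. Put $\chi_\beta(t)=0$ elsewhere. By (\ref{drift}), the continuous function $\rho_\beta=(U-I)\chi_\beta$ is nonnegative everywhere. It is comparable to $e^{-\beta|t|}$ near a neutral endpoint and vanishes near an endpoint which is not neutral. Consequently $(U-I)\chi_\beta^2$ is bounded, and
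\begin{equation}\label{root}
\E_xS_n\rho_\beta=\E_x\chi_\beta(X_n)-\chi_\beta(x)\le C\sqrt n.
\end{equation}

Write $\chi,\rho$ for the functions with $\beta=\alpha/2$. We draw three consequences from (\ref{root}). First, $\rho=o(\rho_{\alpha/4})$ at the neutral endpoints. So for each $\eps>0$ there is a compact $K$ with
\begin{equation}\label{tail}
\E_xS_n(\rho\one_{K^c})\le\eps\sqrt n\qquad\text{for all }n.
\end{equation}
Second, for every compact $K$ condition (U) gives $k$ with $\one_K\le CU^k\rho$. Hence $\E_xS_n\one_K=O(\sqrt n)$. Third, suppose that an endpoint is not neutral. Consider the function equal to $|t|$ on its side and to $0$ on the other side. Its negative drift and the last bound show that the expected time spent near this endpoint before time $n$ is $O(\sqrt n)$.

Consider the martingale $Q_n=\chi(X_n)-\chi(X_0)-S_n\rho$, which has bounded increments. By (\ref{asym}), the conditional variance of an increment tends to $1$ as the position approaches a neutral endpoint. The chain spends all but $O(\sqrt n)$ steps on average in any given neighbourhood of the neutral endpoints. Therefore (M3) gives $Q_{\lfloor n\,\cdot\rfloor}/\sqrt n\Rightarrow W$. In particular $Q_n^*=\max_{k\le n}(-Q_k)$ satisfies $Q_n^*/\sqrt n\Rightarrow|\xi|$.

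We compare $S_n\rho$ with $Q_n^*$ as in Skorokhod's reflection lemma. Since $\chi\ge0$ and $\rho\ge0$, we have $S_n\rho\ge Q_n^*-\chi(x)$. Let $K\ni x$ be compact and let $j\le n$ be the last time with $X_j\in K$. Then $S_j\rho\le\max_K\chi+Q_n^*$, so
$$
S_n\rho\le Q_n^*+\max_K\chi+\|\rho\|_\infty+S_n(\rho\one_{K^c}).
$$
By (\ref{tail}) we conclude that $S_n\rho/\sqrt n\Rightarrow|\xi|$.

Take $\psi\in C_c$ with $\psi\ge0$ and $\langle\nu,\psi\rangle=1$. The sequence $S_n\psi/\sqrt n$ is tight; let $Y$ be one of its limits in distribution. Let $\rho_j\in C_c$ be nonnegative, increase to $\rho$ and coincide with $\rho$ on an exhausting sequence of compact sets. By Theorem \ref{ratio}, $S_n\rho_j/\sqrt n\Rightarrow\langle\nu,\rho_j\rangle Y$ along the same subsequence. By (\ref{tail}), $\langle\nu,\rho_j\rangle Y\Rightarrow|\xi|$ as $j\to\infty$. Hence $0<\langle\nu,\rho\rangle<\infty$, and $Y$ has the law of $|\xi|/\langle\nu,\rho\rangle$.

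Normalise $\nu$ by $\langle\nu,\rho\rangle=1$. Then $S_n\psi/\sqrt n\Rightarrow\langle\nu,\psi\rangle|\xi|$ for the function just considered, and by Theorem \ref{ratio} for all $\psi\in C_c$. The numbers $b_n$ of Theorem \ref{clt}(ii) must therefore be comparable to $\sqrt n$. That theorem, applied along subsequences on which $b_n/\sqrt n$ converges, gives the joint limit.

Finally, $\E_xS_n\psi/n\to0$ boundedly in $x$. If $\nu$ were finite, integrating over $x$ would give $\langle\nu,\psi\rangle=0$ for all $\psi\in C_c$, which is absurd.
\end{proof}

For example, Theorem \ref{critical} applies to every finitely supported symmetric measure generating Thompson's group $F$, in its standard action on $[0,1]$. The maps are linear near the endpoints, both exponents vanish by symmetry, and (C) follows from Remark \ref{remC}.

\end{document}
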